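\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Advection as a Regular Perturbation:\\ A Short Proof of the Elgindi--Jeong Blow-up Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elgindi and Jeong showed that the Okamoto--Sakajo--Wunsch models, which include De Gregorio's, have exactly self-similar singularities. The profile is smooth when the advection parameter $a$ is small, and of class $C^\alpha$ when $|a|\alpha$ is small. We give one short proof of both results. It covers every $0<\alpha\le1$ and yields analytic dependence on $a$ and the exact decay rate of the profile. In the variable $\alpha\log|x|$ the profile equation extends continuously to $\alpha=0$, and its linearization is an invertible first-order operator plus a compact one. It is therefore enough to find the kernel. No formula or estimate for the inverse has to be worked out, because the uniform bound follows from the compactness of the interval $0\le\alpha\le1$.
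\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Synopsis}

The Okamoto--Sakajo--Wunsch models are one-dimensional equations in which vortex stretching competes with advection, the latter weighted by a real parameter $a$. For $a=0$ there is an explicit self-similar singularity of each H\"older regularity $\alpha\in(0,1]$. Elgindi and Jeong \cite{EJ} continued these solutions to $|a|<c_0/\alpha$, for $1/\alpha\in\mathbb N$. Since $c_0$ does not depend on $\alpha$, they obtained blow-up for every value of $a$.

Most of their work goes into estimating an explicit inverse of the linearized operator, uniformly as $\alpha\to0$. We show that these estimates can be avoided. Our construction uses an elementary formula for the Hilbert transform, the Fredholm alternative, a scalar differential equation, and the contraction principle.

\subsection{A short history of the problem}

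\subsubsection{The models}

Constantin, Lax, and Majda \cite{CLM} proposed the equation without advection as a model of the three-dimensional vorticity equation, and solved it explicitly. De Gregorio \cite{DG} restored advection, and Okamoto, Sakajo, and Wunsch \cite{OSW} introduced the parameter $a$. In the normalization used below, these two equations are the cases $a=0$ and $a=2$, while $a=-2$ is the model of C\'ordoba, C\'ordoba, and Fontelos \cite{CCF}. Blow-up for $a<0$ was proved in \cite{CCF,CaCo}.

\subsubsection{Self-similar solutions}

The proof in \cite{EJ} expands the profile in powers of $a$. It splits the inverse of the linearized operator into several integral operators and bounds each of them in $H^3$, once for smooth profiles and again for H\"older profiles.

The closest work to ours, and the shortest earlier proof that we know of, is that of Zheng \cite{Zh}. He removed the restriction $1/\alpha\in\mathbb N$ and replaced the expansion by the implicit function theorem. His argument still rests on the explicit inverse from \cite{EJ}, on weighted Hardy inequalities, and on $H^2$ bounds for the Hilbert transform in the variable $|x|^\alpha$ with their dependence on $\alpha$.

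Elgindi, Ghoul, and Masmoudi \cite{EGM} and Chen, Hou, and Huang \cite{CHH} studied the stability of these singularities by weighted energy estimates. Huang, Qin, Wang, and Wei \cite{HQWW} used Schauder's theorem to find, for every $a\le2$, a profile that is smooth inside its support. That theorem reaches much further in $a$, but it gives neither the H\"older profiles nor analytic dependence on $a$. Finite-codimensional stability of their profiles is proved in \cite{HL}.

\subsection{The setting and the main results}

We use the normalization of \cite{EJ}:
\begin{equation}\label{eq:OSW}
\partial_t\omega+a\,u\,\partial_x\omega=2\omega\,\partial_xu,\qquad
u(t,x)=-\int_0^xH\omega(t,y)\,dy,
\end{equation}
where $Hg(x)=\frac1\pi\,\mathrm{p.v.}\int_\R\frac{g(y)}{x-y}\,dy$. A \emph{solution} on $[0,T)$ is a function $\omega\in C([0,T);C^\gamma(\R))$, for some $0<\gamma<1$, such that $H\omega$ exists and is locally bounded on $[0,T)\times\R$, and \eqref{eq:OSW} holds in the sense of distributions. The condition on $H\omega$ only serves to give the equation a meaning. It is automatic in $C([0,T);H^3)$ and in $C([0,T);C^\gamma\cap L^r)$ for $1\le r<\infty$. Uniqueness always refers to this whole class of solutions.

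\begin{theorem}\label{thm:smooth}
There is $a_0>0$ with the following property. For $|a|<a_0$ there are a number $\lambda(a)$ and a nonzero odd function $\omega_0^a\in\bigcap_kH^k(\R)$ such that
\[
\omega(t,x)=\frac1{1-t}\,\omega_0^a\Big(\frac{x}{(1-t)^{1+\lambda(a)}}\Big)
\]
is the unique solution of \eqref{eq:OSW} with data $\omega_0^a$. It lies in $C([0,1);H^k)$ for every $k$ and blows up at $t=1$. Both $\lambda(a)$ and $\omega^a_0$ are power series in $a$ that converge for $|a|<a_0$, the second in every $H^k$, and $\lambda(0)=0$.
\end{theorem}

\begin{theorem}\label{thm:holder}
There is an absolute constant $c_0>0$ with the following property. Let $0<\alpha\le1$ and $|a|<c_0/\alpha$. Then there are a number $\lambda=\lambda^{(\alpha)}(a)\in[-\frac12,\frac12]$ and a nonzero odd function $\omega_0\in C^\alpha\cap L^{p,\infty}(\R)$, where $p=(1+\lambda)/\alpha$, such that
\begin{equation}\label{eq:ansatz}
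\omega(t,x)=\frac1{1-t}\,\omega_0\Big(\frac{x}{(1-t)^{p}}\Big)
\end{equation}
is the unique solution of \eqref{eq:OSW} with data $\omega_0$. It lies in $C([0,1);C^\alpha)$ and blows up at $t=1$. The function $\lambda^{(\alpha)}$ is analytic, and $\lambda^{(\alpha)}(0)=0$.
\end{theorem}

Theorem \ref{thm:holder} applies to De Gregorio's model as soon as $\alpha<c_0/2$. The solution in Theorem \ref{thm:smooth} will be its case $\alpha=1$. The construction also describes the solutions up to the singular time.

\begin{corollary}\label{cor:bounds}
These solutions satisfy $|\omega(t,x)|\le C|x|^{-1/p}$, with $C$ independent of $t\in[0,1)$ and $x$. Hence they stay bounded in $L^\infty(|x|\ge b)$ for each $b>0$, in $L^{p,\infty}(\R)$, and in $L^r(-1,1)$ for $r<p$. As $t\to1$ they converge pointwise on $x\neq0$ to a positive multiple of $\sgn(x)|x|^{-1/p}$.
\end{corollary}

Together these statements contain the three theorems of \cite{EJ}. The extension to all $\alpha$ is Zheng's \cite{Zh}. Our contribution is the proof.

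\subsection{A toy model}

Write the profile as $\frac{\pi\alpha}2f(s)$ with $s=\alpha\log x$. When $a=0$ and $\alpha\to0$, the profile equation will turn into
\[
f+f'=2f\int_s^\infty f .
\]
For $w=\int_s^\infty f$ this integrates to the logistic equation $w'=w^2-w$, which is solved by $w=1/(1+e^s)$. Its linearization is a scalar first-order equation, so the kernel is easy to find.

We use this model in two ways. It is the endpoint of a norm-continuous family of problems indexed by $\alpha\in[0,1]$. Moreover, for every $\alpha>0$, the Cauchy integral of the explicit profile solves the same logistic equation along the imaginary axis. One computation therefore gives the kernel for all $\alpha$.

\subsection{The main steps in the proofs}

\begin{enumerate}
\item \emph{The logarithmic variable.} In the variable $s$ the Hilbert transform is the integral $\int_s^\infty$ plus an absolutely convergent remainder. It is compact from a weighted $C^1$ space into the bounded functions, and it depends continuously on $\alpha\in[0,1]$. Advection enters only through $\eps=a\alpha$.
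\item \emph{The linearized operator.} We prescribe $\lambda$ as a function of the profile, so there is no solvability condition to track. The linearization is then invertible by the Fredholm alternative, once the dilation mode is removed.
\item \emph{The nonlinear equation.} A contraction produces the profile in a space that records little about its regularity or decay. We recover both afterwards by reading the equation as $f'=qf$.
\end{enumerate}

Several ingredients are borrowed. The explicit profiles, the free exponent $\lambda$, and the complex form of the linearized equation come from \cite{EJ}. Working in a space whose norm controls $x\partial_x$ follows \cite{Zh}. The reduction of the Biot--Savart law to a single integral as $\alpha\to0$ underlies Elgindi's work on the Euler equations \cite{E}, and appears for \eqref{eq:OSW} in \cite{EGM,CHH}. The equation $f'=qf$ is the starting point of \cite{HQWW}. Treating nonlocal terms as compact perturbations is a familiar device; see \cite{EP,HL,HQS} for related problems. For $\alpha=1$, the full point spectrum of the linearization in $H^2$ was found by Xu \cite{Xu}. None of the results of these papers is used below.

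\subsection{Organization of the paper}

Section \ref{sec:CLM} introduces the logarithmic variable and the explicit profiles. Section \ref{sec:holder} proves Theorem \ref{thm:holder} and Corollary \ref{cor:bounds}, and Section \ref{sec:smooth} deduces Theorem \ref{thm:smooth}. The Appendix states the classical facts \textbf{(F1)}--\textbf{(F3)} that we use, and proves uniqueness for the initial value problem.

\subsubsection*{Notation}

Let $C_b$ be the space of bounded continuous functions on $\R$. Let $Y\subset C_b$ and $X\subset C^1(\R)$ be the Banach spaces of complex-valued functions with finite norms
\[
\|f\|_Y=\sup_{s\in\R}e^{3|s|/4}|f(s)|,\qquad \|f\|_X=\|f\|_Y+\|f'\|_Y .
\]
We write $\theta=\pi\alpha/2$, and for $f\in Y$ and $\alpha>0$ we set
\[
m(f)=\int_\R f,\qquad f^\sharp(x)=\theta\,\sgn(x)\,f(\alpha\log|x|).
\]
The function $f^\sharp$ is odd, bounded and continuous, and lies in $L^r$ for large finite $r$. The norm of $C^\alpha$ includes the supremum norm. Constants $C$ are absolute, and in particular independent of $\alpha$, until the profile has been constructed in Section \ref{sec:proof}.

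\section{Self-similar solutions for Constantin--Lax--Majda}\label{sec:CLM}

\subsection{The self-similar ansatz in the logarithmic variable}

For $f\in X$ and $0\le\alpha\le1$, define
\begin{align}
\cH_\alpha f(s)&=\int_s^\infty f(\sigma)\,d\sigma+\alpha\int_0^\infty\frac{f(s+\alpha y)-f(s-\alpha y)}{e^{2y}-1}\,dy,\label{eq:H}\\
\cG_\alpha f(s)&=\int_0^\infty\cH_\alpha f(s-\alpha y)\,e^{-y}\,dy.\label{eq:G}
\end{align}

\begin{lemma}\label{lem:H}
Let $f\in X$ and $0\le\alpha\le1$.
\begin{enumerate}
\item[(i)] For $K=\cH_\alpha$ and for $K=\cG_\alpha$, the function $Kf$ is continuous, and for all $s\in\R$
\[
|Kf(s)-m(f)|\le Ce^{3s/4}\|f\|_X,\qquad |Kf(s)|\le Ce^{-3s/4}\|f\|_X.
\]
In particular $\|Kf\|_\infty\le C\|f\|_X$.
\item[(ii)] The operator $\cH_\alpha:X\to C_b$ is compact, and it depends continuously on $\alpha\in[0,1]$ in the operator norm.
\item[(iii)] Let $\alpha>0$ and $U(x)=-\int_0^xHf^\sharp$. Then, with $s=\alpha\log|x|$,
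\[
U'(x)=\cH_\alpha f(s),\qquad U(x)/x=\cG_\alpha f(s).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta=f(s+\alpha y)-f(s-\alpha y)$.

(i) The first term of \eqref{eq:H} satisfies both bounds. The second term is at most $Ce^{-3|s|/4}\|f\|_X$, because $|\Delta|\le2ye^{3y/4}e^{-3|s|/4}\|f\|_X$. The bounds pass to $\cG_\alpha$, since $e^{-y}dy$ has mass one and $\int_0^\infty e^{3y/4}e^{-y}dy<\infty$. Continuity follows by dominated convergence.

(ii) We have $|\Delta|\le2\min(\|f\|_\infty,y\|f'\|_\infty)\le2(y\|f\|_\infty\|f\|_X)^{1/2}$, so
\[
\|\cH_\alpha f\|_\infty\le\|f\|_{L^1}+C\|f\|_\infty^{1/2}\|f\|_X^{1/2}.
\]
By the Arzel\`a--Ascoli theorem and the uniform decay, a bounded sequence in $X$ has a subsequence that is Cauchy in $L^1\cap L^\infty$. This gives compactness. Continuity in $\alpha$ follows from $|\partial_\alpha(\alpha\Delta)|\le4y\|f\|_X$.

(iii) Both sides are even, so let $x>0$. Using oddness and then substituting $\xi=xe^y$, we get
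\[
-Hf^\sharp(x)=\frac2\pi\,\mathrm{p.v.}\int_0^\infty\frac{\xi f^\sharp(\xi)}{\xi^2-x^2}\,d\xi
=\alpha\,\mathrm{p.v.}\int_\R\frac{f(s+\alpha y)}{1-e^{-2y}}\,dy .
\]
The last kernel equals $\mathbf 1_{y>0}+\sgn(y)/(e^{2|y|}-1)$, which gives \eqref{eq:H}. Finally, $U(x)/x=\int_0^\infty U'(xe^{-y})e^{-y}dy$, which is \eqref{eq:G}.
\end{proof}

The function \eqref{eq:ansatz} with $\omega_0=F$ solves \eqref{eq:OSW} when $F+(px+aU)F'=2FU'$, where $U=-\int_0^xHF$. Take $F=f^\sharp$, and write $c=1+\lambda=\alpha p$ and $\eps=a\alpha$. Since $xF'=\alpha(f')^\sharp$, the equation becomes
\begin{equation}\label{eq:profile}
f+(c+\eps\,\cG_\alpha f)f'=2f\,\cH_\alpha f .
\end{equation}
We want $F$ to behave like $x^\alpha$ at the origin, that is, $f'/f\to1$ as $s\to-\infty$. In view of Lemma \ref{lem:H}(i), we therefore \emph{define}
\begin{equation}\label{eq:c}
c=(2-\eps)\,m(f)-1 .
\end{equation}
With this choice, \eqref{eq:profile} reads
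\begin{equation}\label{eq:N}
f-f'+B(f,f)+\eps P(f,f)=0,
\end{equation}
where
\[
B(f,g)=2m(f)g'-2g\,\cH_\alpha f,\qquad P(f,g)=\big(\cG_\alpha f-m(f)\big)g'.
\]
By Lemma \ref{lem:H}(i), the bilinear maps $B,P:X\times X\to Y$ are bounded uniformly in $\alpha$. Equation \eqref{eq:N} makes sense for all $\alpha\in[0,1]$, and from now on we treat $\alpha$ and $\eps$ as independent parameters.

\subsection{The explicit profiles}

Let $\C_+$ be the upper half-plane and let $D=\alpha^{-1}z\partial_z$. On every ray from the origin, $D$ is differentiation with respect to $s=\alpha\log|z|$.

\begin{lemma}\label{lem:cauchy}
Let $\alpha>0$, let $\varphi\in X$ be real, and let $\Phi(z)=\frac1\pi\int_\R\frac{\varphi^\sharp(x)}{x-z}\,dx$ for $z\in\C_+$. Then $\Phi$ and $\Im D\Phi$ are bounded and extend continuously to $\overline{\C_+}$, with boundary values
\[
\Phi(x)=\cH_\alpha\varphi(\alpha\log|x|)+i\varphi^\sharp(x),\qquad \Im D\Phi(x)=(\varphi')^\sharp(x).
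\]
On the imaginary axis,
\begin{equation}\label{eq:axis}
\Phi(ie^{s/\alpha})=\int_\R\frac{\varphi(\sigma)}{1+e^{2(s-\sigma)/\alpha}}\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
By \textbf{(F1)}, $\Phi$ is the Poisson integral of $-H\varphi^\sharp+i\varphi^\sharp$, which is bounded and continuous by Lemma \ref{lem:H}. Integration by parts shows that $D\Phi$ is the Cauchy integral of $(\varphi')^\sharp$. So $\Im D\Phi$ is the Poisson integral of this bounded continuous function. For \eqref{eq:axis}, oddness gives $\Phi(iy)=\frac2\pi\int_0^\infty\frac{x\varphi^\sharp(x)}{x^2+y^2}\,dx$, and we substitute $x=e^{\sigma/\alpha}$.
\end{proof}

For $0\le\alpha\le1$, with $\sin\theta/\theta=1$ at $\theta=0$, let
\[
f_\alpha(s)=\frac{\sin\theta}{\theta}\cdot\frac1{2(\cosh s+\cos\theta)},\qquad
h_\alpha(s)=\frac{e^{-s}+\cos\theta}{2(\cosh s+\cos\theta)}.
\]
The functions $f_\alpha^\sharp$ are the profiles found in \cite{EJ}. Since $0\le\cos\theta\le1$, the function $f_\alpha$ is comparable to $e^{-|s|}$, and both $f_\alpha\in X$ and $h_\alpha\in C_b$ depend continuously on $\alpha$. Differentiation gives
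\begin{equation}\label{eq:falpha}
f_\alpha'=(2h_\alpha-1)f_\alpha=-\frac{\sinh s}{\cosh s+\cos\theta}\,f_\alpha .
\end{equation}

\begin{lemma}\label{lem:explicit}
We have $\cH_\alpha f_\alpha=h_\alpha$ and $m(f_\alpha)=1$. Hence $f_\alpha$ solves \eqref{eq:N} for $\eps=0$.
\end{lemma}

\begin{proof}
For $\alpha=0$ we have $h_0=1/(1+e^s)$ and $f_0=-h_0'$, so $\cH_0f_0=h_0$. For $\alpha>0$, consider
\begin{equation}\label{eq:W}
W(z)=\frac1{1+(-iz)^\alpha},\qquad\text{which satisfies}\qquad DW=W^2-W ,
\end{equation}
using the principal branch of the power. This function is holomorphic in $\C_+$, bounded and continuous on $\overline{\C_+}$, and equal to $h_\alpha(\alpha\log|x|)+if_\alpha^\sharp(x)$ on $\R$. By \textbf{(F2)} it differs from the Cauchy integral of $f^\sharp_\alpha$ by a constant. The constant is zero, because both functions vanish at $i\infty$. Comparing real parts gives $\cH_\alpha f_\alpha=h_\alpha$.

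In both cases $m(f_\alpha)=h_\alpha(-\infty)=1$, and \eqref{eq:N} with $\eps=0$ reduces to \eqref{eq:falpha}.
\end{proof}

\section{Self-similar blow-up for H\"older continuous data}\label{sec:holder}

\subsection{The linear operator and its inverse}

For $f=f_\alpha+\varphi$, equation \eqref{eq:N} becomes
\begin{equation}\label{eq:perturbed}
L_\alpha\varphi+B(\varphi,\varphi)+\eps P(f_\alpha+\varphi,f_\alpha+\varphi)=0,
\end{equation}
where
\begin{equation}\label{eq:L}
L_\alpha\varphi=\varphi'+(1-2h_\alpha)\varphi-2f_\alpha\cH_\alpha\varphi+2m(\varphi)f_\alpha' .
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $0\le\alpha\le1$. If $\varphi\in X$ and $L_\alpha\varphi=0$, then $\varphi$ is a multiple of $f_\alpha'$.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is real. Let $w(s)=1/(1+e^s)$.

Suppose first that $\alpha>0$, and take $\Phi$ from Lemma \ref{lem:cauchy} and $W$ from \eqref{eq:W}. The holomorphic function
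\[
D\Phi+(1-2W)\Phi+2m(\varphi)DW
\]
has an imaginary part that is bounded and continuous on $\overline{\C_+}$, with boundary values $(L_\alpha\varphi)^\sharp=0$. By \textbf{(F2)} the function is constant. Since $W(ie^{s/\alpha})=w(s)$, the function $\psi(s)=\Phi(ie^{s/\alpha})$ satisfies
\begin{equation}\label{eq:ode}
\psi'+(1-2w)\psi+2m(\varphi)w'=\text{constant}.
\end{equation}
If $\alpha=0$, we set $\psi(s)=\int_s^\infty\varphi$ instead. The derivative of the left side of \eqref{eq:ode} is then $-L_0\varphi$, so \eqref{eq:ode} holds in this case too.

In both cases $\psi=k*\varphi$ and $\psi'=k*\varphi'$, where $k$ is bounded, $k(-\infty)=1$ and $k(+\infty)=0$; see \eqref{eq:axis}. Thus $\psi'(\pm\infty)=0$, $\psi(+\infty)=0$ and $\psi(-\infty)=m(\varphi)$. The left side of \eqref{eq:ode} therefore tends to $0$ at $+\infty$ and to $-m(\varphi)$ at $-\infty$. So both the constant and $m(\varphi)$ vanish.

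Now $\psi'=(2w-1)\psi$. The function $w'$ solves the same equation, so $\psi=\kappa w'$ with $\kappa\in\R$. If $\alpha=0$, differentiation gives $\varphi=\kappa f_0'$. If $\alpha>0$, the identity theorem gives $\Phi=\kappa DW$ in $\C_+$, and the imaginary parts on the boundary give $\varphi=\kappa f_\alpha'$.
\end{proof}

The function $f_\alpha'$ generates translations in $s$, which are dilations in $x$. We remove this symmetry by working in
\[
X_0=\{\varphi\in X:\varphi(1)=0\}.
\]

\begin{proposition}\label{prop:inverse}
The operator $L_\alpha:X_0\to Y$ is invertible, and $\sup_{0\le\alpha\le1}\|L_\alpha^{-1}\|<\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:falpha}, the first two terms of \eqref{eq:L} add up to $f_\alpha(\varphi/f_\alpha)'$. This operator is an isomorphism from $X_0$ to $Y$. Indeed, its inverse sends $g$ to
\[
\varphi(s)=f_\alpha(s)\int_1^s\frac{g}{f_\alpha},
\]
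which satisfies $|\varphi(s)|\le Ce^{-|s|}e^{|s|/4}\|g\|_Y$ and $\varphi'=g+(2h_\alpha-1)\varphi$.

The third term of \eqref{eq:L} is compact by Lemma \ref{lem:H}(ii), since $f_\alpha\in Y$, and the fourth has rank one. Because $f_\alpha'(1)\neq0$, Lemma \ref{lem:kernel} shows that $L_\alpha$ is injective on $X_0$. By the Fredholm alternative \textbf{(F3)}, it is invertible.

Finally, $\alpha\mapsto L_\alpha$ is continuous in the operator norm, by Lemma \ref{lem:H}(ii) and the continuity of $f_\alpha$ and $h_\alpha$. Hence $\alpha\mapsto\|L_\alpha^{-1}\|$ is continuous on $[0,1]$, and so it is bounded.
\end{proof}

\subsection{Self-similar solutions for small $a\alpha$}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:holder} and Corollary \ref{cor:bounds}]
\textbf{(i) Existence.} We look for a solution of \eqref{eq:perturbed} as a fixed point in $X_0$ of
\[
\Gamma(\varphi)=-L_\alpha^{-1}\big[B(\varphi,\varphi)+\eps P(f_\alpha+\varphi,f_\alpha+\varphi)\big].
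\]
Let $M\ge1$ bound $\|f_\alpha\|_X$ and the norms of the bilinear maps $L_\alpha^{-1}B$ and $L_\alpha^{-1}P$, for all $\alpha\in[0,1]$. Let $\eps$ be complex with $|\eps|<1/(16M^4)$. On the ball $\|\varphi\|_X\le1/(8M)$, the map $\Gamma$ has Lipschitz constant at most $\frac14+4M^2|\eps|\le\frac12$. Also $\|\Gamma(0)\|_X\le M^3|\eps|\le1/(16M)$. So $\Gamma$ is a contraction of this ball, and its fixed point satisfies $\|\varphi\|_X\le2M^3|\eps|$. The iterates $\Gamma^n(0)$ are polynomials in $\eps$ with real-valued coefficients, and they converge uniformly. Hence $\varphi$ is holomorphic in $\eps$, and real for real $\eps$.

Put $f=f_\alpha+\varphi$, define $c$ by \eqref{eq:c}, and let $\lambda=c-1$. Then $\lambda$ is holomorphic in $\eps$ and $|\lambda|\le C|\eps|$. We fix an absolute constant $0<c_0\le1/(16M^4)$ so small that
\begin{equation}\label{eq:small}
|c-1|+|\eps|\,\|\cG_\alpha f\|_\infty\le\tfrac12\qquad\text{for }|\eps|<c_0 .
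\end{equation}

\medskip
\textbf{(ii) Asymptotics.} From now on constants may depend on $\alpha$ and $a$. By \eqref{eq:small} we can write \eqref{eq:profile} as
\begin{equation}\label{eq:q}
f'=qf,\qquad q=\frac{2\cH_\alpha f-1}{c+\eps\,\cG_\alpha f}.
\end{equation}
Lemma \ref{lem:H}(i) and the relation $c+\eps m(f)=2m(f)-1$ give
\begin{equation}\label{eq:qlimits}
|q(s)-1|\le Ce^{3s/4},\qquad |q(s)+1/c|\le Ce^{-3s/4}.
\end{equation}
Now let $\alpha>0$ and let $\eps=a\alpha$ be real. Since $f(s)=f_\alpha(1)\exp\int_1^sq$, the function $f$ is positive, and $e^{-s}f$ and $e^{s/c}f$ have finite positive limits at $-\infty$ and $+\infty$ respectively. For $F=f^\sharp$ and $p=c/\alpha$, this says that
\begin{equation}\label{eq:asymptotics}
\lim_{x\to0^+}x^{-\alpha}F(x)\in(0,\infty),\qquad\lim_{x\to+\infty}x^{1/p}F(x)\in(0,\infty).
\end{equation}
In particular $|F(x)|\le C|x|^{-1/p}$, so $F\in L^{p,\infty}$. Inserting this bound and \eqref{eq:asymptotics} into \eqref{eq:ansatz}, with $\omega_0=F$, proves Corollary \ref{cor:bounds}.

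\medskip
\textbf{(iii) H\"older continuity.} By \eqref{eq:q}, \eqref{eq:qlimits} and \eqref{eq:asymptotics}, the function $xF'$ is bounded and
\[
F'(x)=|x|^{\alpha-1}\rho(\log|x|),
\]
where $\rho$ is continuous and has finite limits at $\pm\infty$. Thus $\rho$ is bounded and uniformly continuous. Integrating the bound $|F'|\le C|x|^{\alpha-1}$ gives $F\in C^\alpha$. As $\mu\to1$, the difference $F(\mu x)-F(x)$ is $o(1)$ and its derivative is $o(1)|x|^{\alpha-1}$, both uniformly in $x$. So the difference tends to zero in $C^\alpha$.

It follows that \eqref{eq:ansatz} belongs to $C([0,1);C^\alpha)$. It satisfies \eqref{eq:OSW} pointwise for $x\ne0$, and hence in the sense of distributions, since $\omega$ is continuous and $\partial_x\omega$ is locally integrable. We have $\|\omega(t)\|_\infty=\|F\|_\infty/(1-t)$, so it blows up at $t=1$. Uniqueness is Lemma \ref{lem:unique}.
\end{proof}

\section{Self-similar blow-up for smooth data}\label{sec:smooth}

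It remains to show that the profile with $\alpha=1$ is smooth at the origin. We use the average
\begin{equation}\label{eq:A}
Ag(x)=\frac1x\int_0^xg=\int_0^1g(\tau x)\,d\tau .
\end{equation}
Minkowski's inequality, applied to the last expression and its derivatives, shows that $A$ is bounded on $L^r$ for $r>1$ and on every $H^k$, $k\ge0$.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Take $\alpha=1$ and $a_0=c_0$, so that $\eps=a$, and let $F=f^\sharp$ be the profile from Section \ref{sec:proof}. We prove by induction on $k\ge1$ that $a\mapsto F$ is holomorphic from the complex disc $|a|<a_0$ into $H^k(\R)$. For $k=1$ this follows from
\[
\|F\|_{H^1}^2=\frac{\pi^2}2\int_\R\big(e^s|f|^2+e^{-s}|f'|^2\big)\,ds\le C\|f\|_X^2 .
\]

Assume the claim for some $k\ge1$. Then $U'=-HF$ and $U/x=A(U')$ are holomorphic with values in $H^k$. In the Banach algebra $\C\oplus H^k$, a function that is bounded away from zero is invertible. So by \eqref{eq:small},
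\[
Q(x):=q(\log|x|)=\frac{2U'-1}{c+aU/x}
\]
is holomorphic with values in $\C\oplus H^k$. By \eqref{eq:qlimits} we have $Q(0)=1$. Hence
\[
E=\frac Fx=A(F')\qquad\text{and}\qquad R=\frac{Q-1}x=A(Q')
\]
are holomorphic with values in $H^{k-1}$. For $x\ne0$, equation \eqref{eq:q} gives
\[
F'=QE,\qquad E'=RE .
\]

We claim that $E$ is holomorphic with values in $H^k$. If $k\ge2$, this follows from $E'=RE$, because $H^{k-1}$ is an algebra. If $k=1$, then $RE$ is holomorphic in $L^1$. As $E$ is even and vanishes at infinity, $E(x)=-\int_{|x|}^\infty RE$. So $E$ is absolutely continuous and is holomorphic in $L^\infty$. Then $E'=RE$ is holomorphic in $L^2$, as claimed.

Therefore $F'=QE$ is holomorphic in $H^k$, which completes the induction. Set $\omega^a_0=F$. Dilations are strongly continuous on $H^k$, so $\omega\in C([0,1);H^k)$. The other assertions are contained in Theorem \ref{thm:holder} and its proof.
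\end{proof}

\begin{remark}
The value $\lambda'(0)=\log4-2$ from \cite{EJ} can also be read off. The second term of \eqref{eq:H} is antisymmetric, so $2\int f\,\cH_\alpha f=m(f)^2$. Integrating \eqref{eq:profile} then gives $m(f)^2-m(f)=\eps\int f'\,\cG_\alpha f$. For $\alpha=1$ and $x=e^s$ we have $\cG_1f_1=(\arctan x)/x$ and $(\cG_1f_1)'=h_1-\cG_1f_1$. Hence
\[
\frac{d}{da}m(f)\Big|_{a=0}=\int_\R f_1\,(\cG_1f_1-h_1)\,ds=\frac2\pi\int_0^\infty\frac{\arctan x}{x(1+x^2)}\,dx-\frac12=\log2-\frac12 ,
\]
and \eqref{eq:c} gives $\lambda'(0)=2(\log2-\frac12)-1$.
\end{remark}

\appendix
\section{Appendix}

\subsection{Classical facts}

\begin{itemize}
\item[\textbf{(F1)}] Let $1<r<\infty$. The Hilbert transform is bounded on $L^r(\R)$. For real $g\in L^r(\R)$, the Cauchy integral $\frac1\pi\int\frac{g(x)}{x-z}\,dx$ is the Poisson integral of $-Hg+ig$. This is the theorem of M.~Riesz; see \cite[Chapter V]{T}.
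\item[\textbf{(F2)}] A holomorphic function on $\C_+$ is constant if its imaginary part is bounded, extends continuously to $\R$, and vanishes there. This follows from Schwarz reflection and Liouville's theorem for harmonic functions.
\item[\textbf{(F3)}] If an operator between Banach spaces is injective, and is the sum of an isomorphism and a compact operator, then it is an isomorphism. This is the Fredholm alternative; see \cite[Chapter 6]{B}.
\end{itemize}

\subsection{Uniqueness}

The following standard argument plays no part in the construction of the profiles.

\begin{lemma}\label{lem:unique}
Let $\omega$ be the solution \eqref{eq:ansatz} constructed in Section \ref{sec:proof}. If $\tilde\omega$ is a solution on $[0,T)$, $T\le1$, with the same initial data, then $\tilde\omega=\omega$ on $[0,T)$.
\end{lemma}

\begin{proof}
The set of times at which the two solutions agree is closed, and each $\omega(t_0)$ is a rescaled copy of $F$. So it suffices to prove that they agree for small $t$.

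We first check that $\tilde\omega$ decays. Write $\langle x\rangle=2+|x|$. Splitting the integrals at $|y|=2\langle x\rangle$ gives $|Hg(x)-Hg(0)|\le C\|g\|_{C^\gamma}\log\langle x\rangle$. Hence the velocity $\tilde u$ of $\tilde\omega$ satisfies $|\partial_x\tilde u|\le C\log\langle x\rangle$. The flow $\eta(t,x)$ of $a\tilde u$ therefore exists and satisfies $\langle\eta\rangle\le\langle x\rangle^2$ for small $t$. Integrating the equation along this flow gives, for small $t$,
\[
|\tilde\omega(t,\eta)|\le|F(x)|\langle x\rangle^{Ct}\le C\langle x\rangle^{-1/(2p)}\le C\langle\eta\rangle^{-1/(4p)}.
\]
So $\tilde\omega$ is bounded in $C^\gamma\cap L^r$ with $r=4p+1$. It follows that $\partial_x\tilde u$ is bounded.

Now let $\delta=\tilde\omega-\omega$ and $v=\tilde u-u$. Then $\partial_xv=-H\delta$ and $v/x=-AH\delta$, with $A$ as in \eqref{eq:A}. The difference of the two equations is
\[
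\partial_t\delta+a\tilde u\,\partial_x\delta-2\delta\,\partial_x\tilde u=-2\omega\,H\delta+a\,(x\partial_x\omega)\,AH\delta .
\]
Since $\omega$ and $x\partial_x\omega$ are bounded, the right side has $L^r$ norm at most $C\|\delta\|_{L^r}$. The flow is bi-Lipschitz, so integration along it gives $\|\delta(t)\|_{L^r}\le C\int_0^t\|\delta\|_{L^r}$. By Gr\"onwall's inequality, $\delta=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} H. Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

\bibitem{CaCo} A. Castro and D. C\'ordoba, Infinite energy solutions of the surface quasi-geostrophic equation, \emph{Adv. Math.} 225 (2010).

\bibitem{CHH} J. Chen, T. Y. Hou, and D. Huang, On the finite time blowup of the De Gregorio model for the 3D Euler equations, \emph{Comm. Pure Appl. Math.} 74 (2021); arXiv:1905.06387.

\bibitem{CLM} P. Constantin, P. D. Lax, and A. Majda, A simple one-dimensional model for the three-dimensional vorticity equation, \emph{Comm. Pure Appl. Math.} 38 (1985).

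\bibitem{CCF} A. C\'ordoba, D. C\'ordoba, and M. A. Fontelos, Formation of singularities for a transport equation with nonlocal velocity, \emph{Ann. of Math.} 162 (2005).

\bibitem{DG} S. De Gregorio, On a one-dimensional model for the three-dimensional vorticity equation, \emph{J. Stat. Phys.} 59 (1990).

\bibitem{E} T. M. Elgindi, Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$, \emph{Ann. of Math.} 194 (2021).

\bibitem{EGM} T. M. Elgindi, T.-E. Ghoul, and N. Masmoudi, Stable self-similar blow-up for a family of nonlocal transport equations, \emph{Anal. PDE} 14 (2021); arXiv:1906.05811.

\bibitem{EJ} T. M. Elgindi and I.-J. Jeong, On the effects of advection and vortex stretching, \emph{Arch. Ration. Mech. Anal.} 235 (2020); arXiv:1701.04050.

\bibitem{EP} T. M. Elgindi and F. Pasqualotto, From instability to singularity formation in incompressible fluids, arXiv:2310.19780.

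\bibitem{HQS} T. Y. Hou, X. Qin, and P. Song, Self-similar singularity and global regularity for the hyper-convective generalized Constantin--Lax--Majda equation, arXiv:2611.36100.

\bibitem{HL} D. Huang and X. Li, Asymptotically self-similar finite-time blowups of the generalized Constantin--Lax--Majda model and the 1D Hou--Luo model, arXiv:2611.37084.

\bibitem{HQWW} D. Huang, X. Qin, X. Wang, and D. Wei, Self-similar finite-time blowups with smooth profiles of the generalized Constantin--Lax--Majda model, \emph{Arch. Ration. Mech. Anal.} 248 (2024); arXiv:2305.05895.

\bibitem{OSW} H. Okamoto, T. Sakajo, and M. Wunsch, On a generalization of the Constantin--Lax--Majda equation, \emph{Nonlinearity} 21 (2008).

\bibitem{T} E. C. Titchmarsh, \emph{Introduction to the Theory of Fourier Integrals}, 2nd ed., Oxford University Press, 1948.

\bibitem{Xu} J. Xu, The spectral picture of self-similar collapse in the Constantin--Lax--Majda equation, arXiv:2607.19762.

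\bibitem{Zh} F. Zheng, Exactly self-similar blow-up of the generalized De Gregorio equation, \emph{Nonlinearity} 36 (2023); arXiv:2209.09886.

\end{thebibliography}

\end{document}
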